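\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E'}
\newcommand{\Rad}{\mathcal R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}_{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Inverse source problems in anisotropic elastodynamics:\\ exact observation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A force $f(x)g(t)$, with $f$ supported in $|x|<R_0$, acts on a homogeneous elastic medium with an arbitrary stiffness tensor. The displacement is recorded on a sphere $|x|=R>R_0$. We find the critical length of the record for uniqueness of the source. If $g$ is known, it equals $R/c_*$, where the speed $c_*$ is read off from the irreducible factors of the Christoffel determinant. For a generic tensor in two or three dimensions, $c_*$ is the \emph{largest} wave speed of the medium. If $g$ is unknown and of arbitrary duration, the critical length is $(R+R_0)/c_*$. We describe the remaining ambiguity in $f$ completely; within a generic class it is a constant factor. Under an additional hypothesis on the tensor, we also find the exact time for data on arbitrarily small parts of the sphere.

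\vspace{.15in}\noindent{\bf Keywords:} Inverse source problems, anisotropic elasticity, uniqueness, observation time, partial data, non-radiating sources.
\end{abstract}

\section{Introduction}

Let $\R^n$, $n\ge2$, be filled with an elastic solid of constant density $\rho>0$ and constant stiffness tensor $C_{ijkl}=C_{klij}=C_{jikl}$. If the solid is initially at rest and is driven by a separated body force, its displacement solves
\begin{equation}\label{eq}
\rho\,\partial_t^2U=\nabla\cdot(C:\nabla U)+f(x)g(t),\qquad U|_{t=0}=\partial_tU|_{t=0}=0 .
\end{equation}
We assume only strong ellipticity: the Christoffel matrix
\[
A(\xi)_{ik}=\rho^{-1}\sum_{j,l}C_{ijkl}\,\xi_j\xi_l
\]
is positive definite for real $\xi\ne0$. A \emph{spatial function} is a real field $f\in L^2(\R^n)^n$ with compact support in $B_{R_0}=\{|x|<R_0\}$. A \emph{temporal function} is a real, nonzero $g\in L^1_{\rm loc}(\R)$ supported in $[0,\infty)$, and its onset is $t_g=\inf\supp g$. The data are the values of $U$ on $\Gamma\times(0,T)$, where $\Gamma\subset\partial B_R$ is open and $R>R_0$.

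Bao, Hu, Kian \& Yin \cite[Theorem 3.1]{BHKY} treated isotropic media in $\R^3$, with $g$ known and supported in $[0,T_0]$. They proved that $f$ is determined when $\Gamma=\partial B_R$ and $T=T_s:=T_0+(R+R_0)/c_s$, where $c_s$ is the shear speed. Hu \& Kian \cite{HK} allowed variable Lam\'e coefficients and a cavity. They used either infinite time or, if $g(0)\neq0$, more than twice the shear depth of the domain. For the related recovery of an initial state we refer to Finch, Patch \& Rakesh \cite{FPR} and Stefanov \& Uhlmann \cite{SU} in acoustics, and to Tittelfitz \cite{Ti} and Katsnelson \& Nguyen \cite{KN} in isotropic elasticity. Multi-frequency stability estimates are due to Bao, Li \& Zhao \cite{BLZ}. The finite-time elastic results rest on Huygens' principle or on unique continuation \cite{EINT}, so their times are set by the slowest waves. The same is true of Holmgren's theorem in anisotropic media. A general time-dependent source is not determined by boundary data (see, e.g., \cite{HKZ}), and the results of \cite{BHKY,HK} on \eqref{eq} take one of the two factors as known.

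This paper shows that the true observation time is an algebraic quantity. Write
\begin{equation}\label{factor}
\det(zI-A(\xi))=\prod_{j=1}^Jq_j(z,\xi)^{k_j},
\end{equation}
where the $q_j\in\C[z,\xi]$ are distinct, irreducible and monic in $z$. For real $\xi$, let $\gamma_j(\xi)$ be the square root of the largest root of $q_j(\cdot,\xi)$, and put
\begin{equation}\label{cstar}
c_j=\max_{|\theta|=1}\gamma_j(\theta),\qquad c_*=\min_{1\le j\le J}c_j .
\end{equation}
For the isotropic media of \cite{BHKY} we have $c_*=c_s$. For a generic tensor with $n=2,3$ we have $J=1$, by a theorem of de Hoop, Ilmavirta, Lassas \& V\'arilly-Alvarado \cite{HILV}. Then $c_*$ is the maximal quasi-pressure speed. Our results are as follows.
\begin{description}
\item[(i)] \emph{Known $g$, full data.} For every tensor, every $n\ge 2$ and every $g$, the critical time is $t_g+R/c_*$ (Theorem \ref{T1}). Thus, when $J=1$ and $R_0/R$ is small, all of $f$ can be determined before any quasi-shear wave reaches the receivers.
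\item[(ii)] \emph{Known $g$, partial data.} Under hypothesis (H) of Section \ref{S3}, we find the exact time at which every neighbourhood of a given point of $\partial B_R$ determines $f$ (Theorem \ref{T2}). The travel-time formula suggested by (i) and (ii) is false for general tensors and general $\Gamma$ (Proposition \ref{P}).
\item[(iii)] \emph{Unknown $g$.} For every tensor, the data up to time $t_g+(R+R_0)/c_*$ determine $f$ up to an explicit and unavoidable ambiguity. Within a dense $G_\delta$ class of spatial functions they determine the force $f(x)g(t)$ for $t<T-R/c_*$. Both times are optimal (Theorem \ref{T3}). In the setting of \cite{BHKY}, a record shorter than $T_s$ therefore determines the whole force in this class.
\end{description}
Two questions are left open: the single value $T=t_g+R/c_*$ in (i) for non-smooth $f$, and the critical time of an arbitrary $\Gamma$. Variable coefficients and stability are not treated.

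Several ingredients come from elsewhere. We use plane waves as in Lax \& Phillips \cite{LP}, and the time symmetry that halves the observation time in \cite{FPR,SU}. The principle that one real sheet of an irreducible variety controls the others appears in Rellich-type theorems \cite{H73}; in \cite{HILV} it serves to recover slowness surfaces. The elimination of $g$ starts from the cross relation of multichannel blind deconvolution \cite{XLTK}.

Section \ref{S2} collects the tools. Section \ref{S3} deals with known temporal functions and Section \ref{S4} with unknown ones. Three auxiliary lemmas are proved in the appendix, Section \ref{S5}.

\section{Preliminaries}\label{S2}

Dividing $C$ and $f$ by $\rho$, we take $\rho=1$. We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $D=-i\nabla$ and $P=A(D)$. The space of compactly supported $\C^n$-valued distributions is $\E$. The solution of \eqref{eq} is
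\begin{equation}\label{duh}
U(t)=\int_{-\infty}^tg(s)V_f(t-s)\,ds,\qquad V_f(t)=\frac{\sin(t\sqrt P)}{\sqrt P}f .
\end{equation}
Both $U$ and $V_f$ belong to $C(\R;H^1)\cap C^1(\R;L^2)$, and $V_f$ is odd in $t$.

Let $\mathcal A$ be the algebra of entire functions $a$ with $a(\omega^2)=\hat\alpha(\omega)$ for some even, compactly supported distribution $\alpha$ on $\R$. Such functions have order at most $1/2$, and $(a(z)-a(z_0))/(z-z_0)$ again belongs to $\mathcal A$. The multiplier $a(A(\xi))$ is entire of exponential type and polynomially bounded on $\R^n$. By the Paley--Wiener theorem, $a(P)$ maps $\E$ into itself, and likewise $U$ and $V_f$ propagate with finite speed. If $a\ne0$, then $a(P)$ is injective on $\E$, since $a(A(\xi))$ is invertible for almost every real $\xi$.

For $u\in\E$ and real $\eta\neq0$, let $\Rad u(\eta,\cdot)$ be the push-forward of $u$ under $x\mapsto x\cdot\eta$. Its Fourier transform is $\omega\mapsto\hat u(\omega\eta)$. We use two classical theorems.
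\begin{itemize}
\item \emph{Titchmarsh's theorem} \cite{T}: if $u,v\in L^1_{\rm loc}(\R)$ have supports bounded below, then $\inf\supp(u*v)=\inf\supp u+\inf\supp v$.
\item \emph{The support theorem} \cite{St}: let $u\in\E$, and let $h$ be continuous on the unit sphere. If $\Rad u(\theta,p)=0$ for $p>h(\theta)$ and all unit $\theta$, then $x\cdot\theta\le h(\theta)$ for all $x\in\supp u$ and all unit $\theta$.
\end{itemize}

For real $\xi$ the roots of $q_j(\cdot,\xi)$ are real, so $q_j$ has real coefficients. Like the determinant, $q_j$ is homogeneous under $(z,\xi)\mapsto(s^2z,s\xi)$. Let $\mathcal D(\xi)\not\equiv0$ be the discriminant in $z$ of $q=q_1\cdots q_J$, and set
\[
X_j=\{(z,\xi)\in\C^{1+n}:q_j(z,\xi)=0,\ \mathcal D(\xi)\ne0\},\qquad X_j^\R=X_j\cap\R^{1+n}.
\]
This is a complex manifold with local coordinates $\xi$. It is connected, being a Zariski open subset of an irreducible variety. On $X_j$ we define the holomorphic matrix
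\[
\Pi(z,\xi)=\prod_{z'\ne z,\ q(z',\xi)=0}\frac{A(\xi)-z'I}{z-z'} .
\]
At real points it is the orthogonal projection onto $\ker(A(\xi)-z)$.

\begin{lemma}\label{alg}
Let $F:\C^n\to\C^n$ be entire. If $\Pi F$ vanishes on a nonempty open subset of $X_j^\R$, then it vanishes on $X_j$. If this happens for every $j$, then $F=0$.
\end{lemma}
\begin{proof}
In the coordinates $\xi$, the holomorphic function $\Pi F$ vanishes on an open subset of $\R^n$, hence on an open subset of the connected manifold $X_j$. The second claim holds because the projections over a real $\xi$ add up to $I$.
\end{proof}

Define $f^{(j)}\in L^2$ by $\widehat{f^{(j)}}(\xi)=\sum_{q_j(z,\xi)=0}\Pi(z,\xi)\hat f(\xi)$. Then $f=\sum_jf^{(j)}$; for the Lam\'e system with $\lambda+\mu\ne0$ this is the Helmholtz decomposition. We say that $f$ is \emph{of type $j$} if $f=f^{(j)}$, that is, if $q_j(A(\xi),\xi)\hat f(\xi)=0$.

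The matrix $q_j(A(\xi),\xi)$ is everywhere singular, and its entries are real homogeneous polynomials of a common degree. Hence there is a real homogeneous polynomial vector $\beta\ne0$ with
\begin{equation}\label{beta}
q_j(A(\xi),\xi)\beta(\xi)=0 .
\end{equation}
Every ball thus supports nonzero smooth fields of type $j$, namely $\beta(\nabla)\varphi$ with scalar $\varphi\in C_c^\infty$.

\begin{lemma}\label{slow}
Let $b$ be of type $j$ and supported in $|x-y|\le\varepsilon$. Then $\cos(t\sqrt P)b$ and $V_b(t)$ are supported in
\[
\{x:(x-y)\cdot\theta\le\varepsilon+|t|\gamma_j(\theta)\text{ for all }|\theta|=1\}\subset\{x:|x-y|\le\varepsilon+c_j|t|\}.
\]
For arbitrary $b\in\E$ the same holds with $\max_j\gamma_j$ and $\max_jc_j$.
\end{lemma}
\begin{proof}
The values of $\Rad b(\theta,\cdot)$ lie in the span of the eigenvectors of $A(\theta)$ with eigenvalues $c^2\le\gamma_j(\theta)^2$. The component along such an eigenvector evolves by the one-dimensional wave equation with speed $c$. Now apply the support theorem.
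\end{proof}

A \emph{mode} is a real pair $m=(\eta,e)$ with $|e|=1$ and $A(\eta)e=e$. We put
\[
\psi_f^m=e\cdot\Rad f(\eta,\cdot)\in L^2(\R),\qquad \supp\psi_f^m\subset(-R_0|\eta|,R_0|\eta|).
\]
The reflected mode $\check m=(-\eta,e)$ satisfies $\psi_f^{\check m}(t)=\psi_f^m(-t)$. For $\sigma>1/c_j$ the set
\[
O_j(\sigma)=\{(z,\xi)\in X_j^\R:|\xi|<\sigma\sqrt z\}
\]
is open and nonempty. If $(z,\xi)\in O_j(\sigma)$ and $e$ is a real unit vector in the range of $\Pi(z,\xi)$, then $m=(\xi/\sqrt z,e)$ is a mode with $|\eta|<\sigma$, and
\begin{equation}\label{slice}
\widehat{\psi_f^m}(\sqrt z)=e\cdot\hat f(\xi).
\end{equation}

\begin{lemma}\label{plane}
Suppose that the fields $U_1,U_2$ of the sources $f_1g_1$, $f_2g_2$ agree on $\partial B_R\times(0,T)$. Then, for every mode $m=(\eta,e)$,
\[
g_1*\psi_{f_1}^m=g_2*\psi_{f_2}^m\quad\text{on }(-\infty,T-R|\eta|).
\]
\end{lemma}
\begin{proof}
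In $\Omega=\{|x|>R\}$ the difference $W=U_1-U_2$ solves the homogeneous system, and $W(t)\in H_0^1(\Omega)$ for $t\le T$. After mollification in $t$, its energy in $\Omega$ is constant, hence zero. The elastic energy is nonnegative on $H_0^1(\Omega)$ by Plancherel's theorem. Therefore $W=0$ in $\Omega\times[0,T]$.

The function $w(\cdot,t)=e\cdot\Rad[W(t)](\eta,\cdot)$ solves $(\partial_t^2-\partial_p^2)w=g_1(t)\psi_{f_1}^m(p)-g_2(t)\psi_{f_2}^m(p)$. Hence
\[
(\partial_t+\partial_p)w(p,T)=\int_0^T\big[g_1(s)\psi_{f_1}^m(p+T-s)-g_2(s)\psi_{f_2}^m(p+T-s)\big]ds .
\]
For $p<-R|\eta|$ the left side is zero, and the integrand vanishes when $s>T$.
\end{proof}

\section{Determination of spatial functions}\label{S3}

In this section $g$ is known. The first theorem holds for every tensor.

\begin{theorem}[Exact time for full data]\label{T1}
Let $\Gamma=\partial B_R$ and $1\le j\le J$.

(i) If $T>t_g+R/c_j$, the data determine $f^{(j)}$. Among smooth $f$ this also holds for $T=t_g+R/c_j$.

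(ii) If $T<t_g+R/c_j$, some nonzero smooth $f$ of type $j$ produces zero data.

\noindent In particular, $f$ is determined if $T>t_g+R/c_*$, and is not determined if $T<t_g+R/c_*$.
\end{theorem}

For partial data we make the following hypothesis.
\begin{description}
\item[(H)] The largest eigenvalue of $A(\xi)$ is simple for all real $\xi\ne0$. (It is then analytic, and is a root of one factor, say $q_1$.) Moreover, either $J=1$, or $J=2$ and $q_2$ has degree one in $z$.
\end{description}
Isotropic media with $\lambda+\mu>0$ satisfy (H). For $n=3$, the first condition implies the second unless the quasi-pressure slowness surface $\{\gamma_1=1\}$ is an ellipsoid.

\begin{theorem}[Exact time for small patches]\label{T2}
Assume (H) and let $x_0\in\partial B_R$. The data on $\Gamma\times(0,T)$ determine $f$ for every open neighbourhood $\Gamma$ of $x_0$ in $\partial B_R$ if and only if
\begin{equation}\label{patch}
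T\ge t_g+\max_j\max_{|\theta|=1}\frac{x_0\cdot\theta+R_0}{\gamma_j(\theta)} .
\end{equation}
\end{theorem}

\subsection{Full boundary data}

\noindent{\bf Proof of Theorem \ref{T1}.}
(i) By linearity, suppose that the data vanish, and put $T'=T-t_g$. Lemma \ref{plane} and Titchmarsh's theorem give $\psi_f^m(t)=0$ for $t<T'-R|\eta|$. Using also $\check m$, we obtain
\begin{equation}\label{pinch}
\supp\psi_f^m\subset\{t:|t|\le R|\eta|-T'\}.
\end{equation}
If $\sigma=T'/R>1/c_j$, then $\Pi\hat f=0$ on $O_j(\sigma)$ by \eqref{slice}. Lemma \ref{alg} gives $f^{(j)}=0$.

Now let $T'=R/c_j$ and let $f$ be smooth. Choose a unit $\theta$ with $\gamma_j(\theta)=c_j$, and a real ball $\mathcal B\subset\{\xi\cdot\theta>0\}$ on which $\mathcal D\ne0$. For $\xi\in\mathcal B$ put $\xi(s)=\theta+s(\xi-\theta)$, $0\le s\le1$. By Rellich's theorem \cite[Ch.~II, \S6]{K}, the eigenvalues and an orthonormal eigenbasis of $A(\xi(s))$ can be chosen analytic in $s$. One branch $z(s)$ equals $\gamma_j(\xi(s))^2$ along a sequence $s\downarrow0$. It is therefore a root of $q_j$ for all $s$, and $z(0)=c_j^2$.

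Let $e(s)$ be any basis vector belonging to this branch, and put $\eta(s)=\xi(s)/\sqrt{z(s)}$. The function $\psi_f^{(\eta(s),e(s))}(t)$ is smooth in $(s,t)$, and by \eqref{pinch} it is supported in $|t|\le\mathrm{const}\cdot s$. Thus all its $s$-derivatives vanish at $s=0$. Its Fourier transform $e(s)\cdot\hat f(\omega\eta(s))$ is analytic in $s$, so it vanishes identically. Distinct branches do not meet at $s=1$, and hence $\Pi(z(1),\xi)\hat f(\xi)=0$.

So over each $\xi\in\mathcal B$, the function $\Pi\hat f$ vanishes on one of the finitely many sheets of $X_j^\R$. One of the corresponding closed subsets of $\mathcal B$ has interior points, and Lemma \ref{alg} applies again.

(ii) Take a smooth $f\ne0$ of type $j$ supported in $|x|\le\varepsilon$. By Lemma \ref{slow} and \eqref{duh}, $U$ vanishes on $\partial B_R$ for $t<t_g+(R-\varepsilon)/c_j$. \hfill$\Box$

\begin{remark}
For the Lam\'e system the critical times are $t_g+R/c_p$ and $t_g+R/c_s$, where $c_p$ is the pressure speed. These two values also follow from Titchmarsh's theorem and unique continuation; compare \cite{FPR,KN}. They are smaller than the times described as optimal in \cite[Remark 3.4]{BHKY}. By Lemma \ref{cubic}, an arbitrarily small cubic anisotropy makes $J=1$. The critical record length for $f$ then drops from $R/c_s$ to about $R/c_p$.
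\end{remark}

\subsection{Partial boundary data}

Here the exterior energy argument is unavailable, and slow waves might cancel the fast wave on $\Gamma$. We exclude this by means of the analytic wave front set $\WF$. We use the following standard facts.

\begin{description}
\item[(A1)] \cite[\S\S8.4--8.6]{H} If $Qu=0$ for a scalar differential operator with analytic coefficients, then $\WF(u)$ lies in the characteristic set of $Q$. For a proper convolution, each point of $\WF(u*v)$ has the form $(X+Y,\zeta)$ with $(X,\zeta)\in\WF(u)$ and $(Y,\zeta)\in\WF(v)$. If $u$ is tempered and $\hat u$ is supported in a closed cone, the covectors in $\WF(u)$ lie in that cone. If a homogeneous distribution is analytic off the origin, so is its Fourier transform.
\item[(A2)] \cite[Ch.~III, \S2.1]{SKK} Let $Q$ be a real homogeneous polynomial with $Q(\zeta)=0\ne\nabla Q(\zeta)$. If $(X,\zeta)\in\WF(u)\setminus\WF(Q(D)u)$, then $(X+h\nabla Q(\zeta),\zeta)\in\WF(u)$ for small $|h|$.
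\item[(A3)] \cite[Ch.~I, \S2; Ch.~II, \S\S2, 3.5]{SKK} In analytic coordinates $(y',r)$, let $S=\{r=0\}$ and $\zeta'\in T^*S\setminus0$. Let $\Lambda$ be the line of covectors that restrict to $\zeta'$. Call an analytic microdifferential operator $B(y',r,D_{y'})$, defined near $\zeta'$, \emph{tangential}. Let $Q$ be a scalar differential operator with analytic coefficients for which $S$ is non-characteristic. Split the roots of its principal symbol on $\Lambda$ into two disjoint groups. Then $Q=Q_-Q_+$, where $Q_\pm$ are polynomials in $D_r$ with tangential coefficients, $Q_+$ is monic of order equal to its degree, and the principal symbols of $Q_\pm$ have these two groups as roots. (Apply the Weierstrass preparation and division theorems at each root in turn.) Elliptic operators are microlocally invertible. Finally, suppose that $\WF(u)$ avoids the conormal bundle of $S$, and that $\sum B_kD_r^ku$, with $B_k$ tangential, is microanalytic at every point of $\Lambda$. Then $\sum B_k|_{r=0}(D_r^ku|_S)$ is microanalytic at $\zeta'$.
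\end{description}

In the next lemma $A$ may be any real symmetric $N\times N$ matrix of quadratic forms that is positive definite and has a simple largest eigenvalue $\gamma_1(\xi)^2$ for $\xi\ne0$.

\begin{lemma}\label{micro}
Let $f\in C_c^\infty(B_{R_0})$ be real, and let $V=V_f$ vanish on $\Gamma\times(-T',T')$. Then $\WF(V)$ contains no point $(x_0,t_0;\xi,\tau)$ with $x_0\in\Gamma$, $|t_0|<T'$ and $|\tau|=\gamma_1(\xi)$.
\end{lemma}
\begin{proof}
Suppose there is such a point. Since $V$ is real, odd in $t$, and zero near $(x_0,0)$, we may assume that $t_0>0$ and that the covector is $\zeta_0=(\eta_0,-1)$ with $\gamma_1(\eta_0)=1$. Put $\nu=x_0/R$.

\emph{Step 1: the singularities are outgoing.}
The kernel $G(x,t)$ of $\sin(t\sqrt P)/\sqrt P$ is homogeneous in $(x,t)$. By Euler's equation and (A1), $x\cdot\xi+t\tau=0$ on $\WF(G)$. By Lemma \ref{slow}, $x\cdot\eta'\le|t|\gamma_1(\eta')$ on $\supp G$ for all $\eta'$. We have $V=G*(f\otimes\delta)$. Hence, if $(x_0,t_0;\eta,-1)\in\WF(V)$, there is $w\in x_0-B_{R_0}$ with
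\begin{equation}\label{w}
w\cdot\nu>0,\qquad w\cdot\eta=t_0,\qquad w\cdot\eta'\le t_0\gamma_1(\eta')\quad\text{for all }\eta'.
\end{equation}
For $\eta=\eta_0$ this forces $w=t_0\nabla\gamma_1(\eta_0)$, so
\begin{equation}\label{trans}
\nu\cdot\nabla\gamma_1(\eta_0)>0 .
\end{equation}
Thus $\eta_*=\eta_0-s_0\nu$ satisfies $\gamma_1(\eta_*)<1$ for a small $s_0>0$. Consider the line $\Lambda=\{(x_0,t_0;\eta_*+s\nu,-1):s\in\R\}$. At a point of $\Lambda\cap\WF(V)$, \eqref{w} gives $s\,w\cdot\nu=t_0-w\cdot\eta_*>0$. So $V$ is microanalytic on the part $s\le0$ of $\Lambda$.

\emph{Step 2: linear algebra on $\Lambda$.}
On $\Lambda$ the symbol of $L=\partial_t^2+P$ is
\[
\ell(s)=A(\eta_*+s\nu)-I=s^2A_2+sA_1-A_0,
\]
with $A_0,A_2$ positive definite. This is an overdamped pencil in the sense of Duffin \cite{Du}, and we recall the property we need. The conditions $\ell(s)e=0$, $e'=se$ are equivalent to the symmetric eigenvalue problem
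\[
\mathcal J\binom e{e'}=s\begin{pmatrix}A_0&0\\0&A_2\end{pmatrix}\binom e{e'},\qquad \mathcal J=\begin{pmatrix}0&A_0\\A_0&-A_1\end{pmatrix}.
\]
Its eigenvalues are real and nonzero. The form $\mathcal J$ is definite on the span $E_\pm$ of the eigenvectors with $\pm s>0$, and it vanishes on $\{e'=0\}$. So $(e,e')\mapsto e'$ is injective on $E_+$ and on $E_-$. Since their dimensions add up to $2N$, it is bijective on each. Hence the null vectors of $\ell$ at the positive roots span $\R^N$, and so do those at the negative roots.

Let $p(s)$ be the monic factor of $\det\ell(s)$ that contains exactly the positive roots, with their multiplicities. Divide on the right:
\[
p(s)I=k(s)\ell(s)+sr_1+r_0 .
\]
We claim that $r_1$ is invertible. Let $v^\top r_1=0$. The null vectors at the positive roots give $v^\top r_0=0$. For a null vector $e$ at a negative root $s$ we then get $p(s)\,v^\top e=0$. Since $p(s)\ne0$, it follows that $v=0$.

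\emph{Step 3: the normal derivative is microanalytic.}
Put $r=|x|-R$ and $S=\{r=0\}$, and let $\zeta'$ be the restriction of $\zeta_0$ to $S$. Then $\Lambda$ is the line in (A3). The scalar operator $Q=\det L$ annihilates $V$, and $S$ is non-characteristic for it. Factor $Q=Q_-Q_+$ so that $Q_+$ has principal symbol $p(s)$ on $\Lambda$. Then $Q_+V$ is microanalytic on all of $\Lambda$. For $s\le0$ this follows from Step 1, and for $s>0$ from the ellipticity of $Q_-$.

The coefficient of $D_r^2$ in $L$ is invertible, so Euclidean division gives
\[
Q_+I=KL+B_1D_r+B_0
\]
with $B_0,B_1$ tangential. The principal symbol of $B_1$ at $\zeta'$ is $r_1$. Since $LV=0$, the field $B_1D_rV+B_0V$ is microanalytic on $\Lambda$. We restrict to $S$ by (A3). As $V|_S=0$ near $(x_0,t_0)$ and $B_1$ is elliptic, $D_rV|_S$ is microanalytic at $\zeta'$.

\emph{Step 4: propagation.}
Let $V_\pm=V\,1_{\{\pm r>0\}}$. Near $(x_0,t_0)$,
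\[
LV_\pm=\mp A(x/|x|)\,\partial_rV|_S\otimes\delta(r).
\]
By Step 3, $LV_\pm$ and hence $QV_\pm$ are microanalytic on $\Lambda$. The characteristic $\zeta_0$ of $Q$ is simple. Its ray $(x_0+h\nabla\gamma_1(\eta_0),t_0+h)$ crosses $S$ transversally by \eqref{trans}, and $V_\pm$ vanishes on one side of $S$. By (A2), $V_+$ and $V_-$ are microanalytic at $(x_0,t_0;\zeta_0)$. So is their sum $V$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.}
Suppose \eqref{patch} fails; we may assume $T>t_g$. Choose $j$ and $\theta$ with $(T-t_g)\gamma_j(\theta)<x_0\cdot\theta+R_0$. Take $f\ne0$ of type $j$, supported within distance $\varepsilon$ of $-(R_0-2\varepsilon)\theta$. By Lemma \ref{slow}, for $t\le T$ the field $U$ is supported in
\[
x\cdot\theta\le-R_0+3\varepsilon+(T-t_g)\gamma_j(\theta).
\]
For small $\varepsilon$ this half-space misses a neighbourhood of $x_0$, so uniqueness fails.

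Conversely, assume \eqref{patch} and let $U=0$ on $\Gamma\times(0,T)$. Test \eqref{duh} against functions supported in $\Gamma$. By Titchmarsh's theorem and oddness, $V=V_f$ vanishes on $\Gamma$ for $|t|<T-t_g$. Convolution in $t$ with a narrow even mollifier replaces $f$ by a smooth field $a(P)f$, and $a(P)$ is injective. Since $\supp f$ is compact in $B_{R_0}$, we may therefore assume that $f$ is smooth and supported in $B_{R_1}$ with $R_1<R_0$, and that $V=0$ on $\Gamma\times(-T',T')$, where
\begin{equation}\label{Tp}
T'>\max_j\max_{|\theta|=1}\frac{x_0\cdot\theta+R_1}{\gamma_j(\theta)} .
\end{equation}

Let $E(\xi)$ be the eigenprojection of the largest eigenvalue of $A(\xi)$, and put
\[
Z=\gamma_1(D)^{1-n}E(D)\,\partial_tV .
\]
This multiplier is locally integrable, homogeneous and analytic for $\xi\ne0$, so its kernel is analytic for $x\neq0$. Since $\xi\ne0$ on $\WF(V)$, (A1) gives $\WF(Z)\subset\WF(V)$. The space-time Fourier transform of $Z$ is supported in $|\tau|=\gamma_1(\xi)$. By (A1) and Lemma \ref{micro}, $Z$ is analytic near $\{x_0\}\times(-T',T')$.

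Write $\xi=\omega\eta$ with $\eta\in\Sigma=\{\gamma_1=1\}$, and $d\xi=\omega^{n-1}d\omega\,d\mu(\eta)$. The symmetry $\eta\mapsto-\eta$ gives
\[
Z(x,t)=\frac1{2(2\pi)^n}\int_\Sigma\int_\R e^{i\omega(x\cdot\eta+t)}E(\eta)\hat f(\omega\eta)\,d\omega\,d\mu
=\frac1{2(2\pi)^{n-1}}\int_\Sigma E(\eta)\Rad f(\eta,x\cdot\eta+t)\,d\mu .
\]
Thus $Z(x,t)=0$ for $|t|>\max_\theta(x\cdot\theta+R_1)/\gamma_1(\theta)$. By \eqref{Tp} and analyticity, $Z(x,t)=0$ for all $x$ near $x_0$ and all $t\in\R$. Taking the Fourier transform in $t$, we find
\[
\int_\Sigma e^{i\omega x\cdot\eta}E(\eta)\hat f(\omega\eta)\,d\mu(\eta)=0 .
\]
The left side is entire in $x$, so this holds for all $x$. Hence $E\hat f=0$, and $f^{(1)}=0$ by Lemma \ref{alg}.

If $J=1$, we are done. If $J=2$, then $f$ is of type 2, and $\gamma_2^2$ is a positive quadratic form. Each component $v$ of $V$ solves $\partial_t^2v+\gamma_2(D)^2v=0$. The same argument with $N=1$ and $A=\gamma_2^2$ gives $f=0$. \hfill$\Box$

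\subsection{General observation sets}

Define the travel times
\[
d_j(x)=\max_{|\theta|=1}\frac{x\cdot\theta}{\gamma_j(\theta)},\qquad \mathcal T(\Gamma)=\max_j\sup_{y\in B_{R_0}}\inf_{x\in\Gamma}d_j(x-y).
\]
By Lemma \ref{slow}, uniqueness fails for $T<t_g+\mathcal T(\Gamma)$. The times in Theorems \ref{T1} and \ref{T2} are $t_g+\mathcal T(\partial B_R)$ and $t_g+\mathcal T(\{x_0\})$. One might therefore expect, as in acoustics \cite{SU}, that $t_g+\mathcal T(\Gamma)$ is always the critical time.

\begin{proposition}\label{P}
Let $n=3$ and $R_0\le R/10$. There are a strongly elliptic tensor with $J=1$, a nonempty open set $\Gamma$ and a time $T>t_g+\mathcal T(\Gamma)$ for which uniqueness fails.
\end{proposition}
\begin{proof}
Take the cubic medium
\[
A(\xi)=|\xi|^2I+B(\xi)^2=2|\xi|^2I+\xi\xi^\top-2\operatorname{diag}(\xi_i^2),\qquad
B(\xi)=\begin{pmatrix}0&\xi_3&\xi_2\\ \xi_3&0&\xi_1\\ \xi_2&\xi_1&0\end{pmatrix}.
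\]
Here $J=1$ by Lemma \ref{cubic}. For unit $\theta$, the eigenvalues $\phi$ of $B(\theta)$ have sum $0$ and sum of squares $2$, so $|\phi|\le2/\sqrt3$. Let $\theta^1,\dots,\theta^4$ be the vectors $(\pm1,\pm1,\pm1)/\sqrt3$ whose entries have negative product. There the eigenvalues are $-2/\sqrt3,1/\sqrt3,1/\sqrt3$. In particular $c_*^2=7/3$.

Since $\theta^k\cdot B(\xi)\theta^k=-\frac2{\sqrt3}\xi\cdot\theta^k$, we have $\gamma_1(\xi)^2\ge|\xi|^2+\frac43(\xi\cdot\theta^k)^2$. By duality,
\[
d_1(x)^2\le c_*^{-2}(x\cdot\theta^k)^2+|x-(x\cdot\theta^k)\theta^k|^2 .
\]
As $\sum\theta^k=0$, each $y\in B_{R_0}$ satisfies $y\cdot\theta^k\ge0$ for some $k$. So every $\Gamma$ containing the four points $R\theta^k$ has $\mathcal T(\Gamma)\le(R^2/c_*^2+R_0^2)^{1/2}$. This bound is less than $(R+R_0)/c_*$. Fix $T-t_g$ strictly between the two.

Take a real smooth $b\ne0$ supported in $|x|\le\varepsilon$. Put $r=R_0-2\varepsilon$ and $\hat f=\exp(-i\frac{\sqrt3}2rB(\xi))\hat b$. The field $f$ is real and nonzero, and it has compact support by the Paley--Wiener theorem. Each eigencomponent of $\Rad f(\theta,\cdot)$ is that of $\Rad b(\theta,\cdot)$ translated by $\frac{\sqrt3}2r\phi$, and it travels with speed $\sqrt{1+\phi^2}$. By the support theorem, $\supp f\subset B_{R_0}$ and
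\[
x\cdot\theta^k\le\varepsilon+\max\{c_*t-r,\ 2t/\sqrt3+r/2\}\qquad\text{on }\supp V_f(t),\ t\ge0.
\]
For $t\le T-t_g$ and small $\varepsilon$ the right side is less than $R$. Hence the data vanish on a neighbourhood $\Gamma$ of the four points.
\end{proof}

This tensor does not satisfy (H), and it is not positive definite on symmetric matrices. We do not know whether the formula can fail under either of these conditions.

\section{Simultaneous determination of spatial and temporal functions}\label{S4}

Now both factors are unknown, and the tensor is again arbitrary. Besides scaling there is a second obstruction. For smooth $f,g$ and real $z$, the sources $((P-z)f)\,g$ and $-f\,(g''+zg)$ differ by $(\partial_t^2+P)(fg)$, so they give the same data. For $z=\omega^2$, the field $(P-z)f$ is a non-radiating source at frequency $\omega$. This suggests the following notion.

\begin{definition}
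The non-radiating order of $f\in\E\setminus\{0\}$ at $z\in\C$ is
\[
\mathcal N_f(z)=\sup\{k\ge0:f\in(P-z)^k\E\}.
\]
We call $f$ totally radiating if $\mathcal N_f\equiv0$.
\end{definition}

Totally radiating fields form a dense $G_\delta$ subset of $L^2(B_r)^n$ for every $r>0$; see Lemma \ref{generic}.

\begin{theorem}[Exact time for an unknown temporal function]\label{T3}
Let $f_1,f_2\ne0$ be spatial functions and $g_1,g_2$ temporal functions. Suppose that $U_1=U_2$ on $\partial B_R\times(0,T)$, where
\begin{equation}\label{Tb}
T\ge t_{g_1}+(R+R_0)/c_* .
\end{equation}

(i) There are nonzero, real, even $\alpha_1,\alpha_2\in C_c(\R)$ such that, with $a_i(\omega^2)=\hat\alpha_i(\omega)$,
\begin{equation}\label{rel}
a_2(P)f_1=a_1(P)f_2 .
\end{equation}
Conversely, any two spatial functions related in this way give the same data for all time, with suitable temporal functions.

(ii) Suppose also that $\mathcal N_{f_1}=\mathcal N_{f_2}$, as is the case if both are totally radiating. Then, for a constant $\kappa\neq0$,
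\[
f_2=\kappa f_1,\qquad g_1=\kappa g_2\quad\text{on }(0,T-R/c_*).
\]

(iii) Both (i) and (ii) fail, even among totally radiating fields, if $(R+R_0)/c_*$ in \eqref{Tb} is replaced by a smaller number. The interval in (ii) cannot be enlarged.
\end{theorem}

We need two lemmas. The first moves an even filter from one factor to the other.

\begin{lemma}\label{transfer}
Let spatial functions $f_1,f_2$ satisfy \eqref{rel}, where $\alpha_1,\alpha_2$ are even, compactly supported measures. For every temporal function $g$, the fields \eqref{duh} of the sources $f_1\,(\alpha_2*g)$ and $f_2\,(\alpha_1*g)$ agree for $|x|>R_0$ and all $t$.
\end{lemma}
\begin{proof}
The difference of the fields is $g*Y$, where $Y$ is the retarded field of $f_1\alpha_2-f_2\alpha_1$. By evenness, for large $t$,
\[
Y(t)=\frac{\sin(t\sqrt P)}{\sqrt P}\big(a_2(P)f_1-a_1(P)f_2\big)=0 .
\]
So $Y$ has compact support in space-time. Its Fourier transform in $t$ solves the elliptic system $(P-\omega^2)\hat Y=0$ in the connected set $|x|>R_0$. It is analytic there and vanishes for large $|x|$, hence it vanishes throughout that set.
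\end{proof}

\begin{lemma}\label{order}
Let $f\in\E\setminus\{0\}$, $a\in\mathcal A\setminus\{0\}$ and $z_0\in\C$. Then $\mathcal N_f(z_0)<\infty$, and
\[
\mathcal N_{a(P)f}(z_0)=\operatorname{ord}_{z_0}a+\mathcal N_f(z_0),\qquad \mathcal N_{(a(P)+\partial_1)f}(z_0)=\mathcal N_f(z_0).
\]
\end{lemma}
\begin{proof}
Suppose $\hat f=(A-z_0)^k\hat h_k$ for every $k$. If $z_0=0$, then $\hat f$ vanishes to infinite order at the origin. If $z_0\ne0$, then by scaling each $X_j$ contains a point with $z=z_0$. The function $\Pi\hat f=(z-z_0)^k\Pi\hat h_k$ vanishes to infinite order there, hence on $X_j$. In both cases $f=0$. This proves finiteness.

An operator on $\E$ that commutes with the injective operator $P-z_0$, and is injective on $\E/(P-z_0)\E$, preserves the order at $z_0$. On this quotient $a(P)$ acts as multiplication by $a(z_0)$. Writing $a=(z-z_0)^k\tilde a$ with $\tilde a(z_0)\ne0$ gives the first formula.

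For the second, we must show that $c+\partial_1$ is injective on the quotient for each $c\in\C$. Let $(c+i\xi_1)\hat h=(A-z_0)\hat u$ with $h,u\in\E$. On the hyperplane $\xi_1=ic$ the polynomial $\det(A-z_0)$ is not identically zero, as one sees for large $\xi_2$. So $\hat u$ vanishes on that hyperplane. By \cite[Theorem 7.3.2]{H}, $u=(c+\partial_1)u'$ with $u'\in\E$. Therefore $h=(P-z_0)u'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
(i) Choose $R_1<R_0$ with both supports in $B_{R_1}$. Put $\sigma=(T-t_{g_1})/(R+R_1)$, so that $\sigma>1/c_*$. We use only modes with $|\eta|<\sigma$, and we write $\psi_i^m=\psi_{f_i}^m$. By Lemma \ref{plane}, the function $H^m=g_1*\psi_1^m-g_2*\psi_2^m$ vanishes for $t<T-R\sigma$. For two modes $m,m'$ set
\[
W=\psi_1^m*\psi_2^{m'}-\psi_2^m*\psi_1^{m'} .
\]
Then
\[
g_1*W=H^m*\psi_2^{m'}-\psi_2^m*H^{m'},
\]
and the right side vanishes for $t<T-(R+R_1)\sigma=t_{g_1}$. By Titchmarsh's theorem, $W(t)=0$ for $t<0$. Reflecting both modes replaces $W(t)$ by $W(-t)$. Hence
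\begin{equation}\label{cross}
\psi_1^m*\psi_2^{m'}=\psi_2^m*\psi_1^{m'}\quad\text{on }\R .
\end{equation}

By \eqref{slice} and Lemma \ref{alg} we can fix $m'$ with $\psi_1^{m'}\ne0$. Put $\alpha_i=\psi_i^{m'}*\psi_1^{\check m'}\in C_c(\R)$. The function $\alpha_1$ is even and nonzero, and $\alpha_2$ is even by \eqref{cross} with $m=\check m'$. Convolving \eqref{cross} with $\psi_1^{\check m'}$ gives $\alpha_2*\psi_1^m=\alpha_1*\psi_2^m$. By \eqref{slice}, the entire function $F=a_2(A)\hat f_1-a_1(A)\hat f_2$ satisfies $\Pi F=0$ on every $O_j(\sigma)$. Lemma \ref{alg} gives \eqref{rel}. Finally, $a_2\ne0$ because $a_1(P)f_2\neq0$. The converse is Lemma \ref{transfer}, with $t_g$ so large that both $\alpha_i*g$ vanish for $t<0$.

(ii) By \eqref{rel} and Lemma \ref{order}, $a_1$ and $a_2$ have the same zeros with the same multiplicities. They have order at most $1/2$, so Hadamard's factorization theorem gives $a_2=\kappa a_1$. Injectivity of $a_1(P)$ yields $f_2=\kappa f_1$. Now the source $f_1\tilde g$, with $\tilde g=g_1-\kappa g_2$, has zero data. If $\tilde g\ne0$, Theorem \ref{T1} forces $t_{\tilde g}\ge T-R/c_*$.

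(iii) Choose $j$ with $c_j=c_*$, and a solution $\beta$ of \eqref{beta} of least degree. It is not of the form $A\beta'$ with polynomial $\beta'$, since $\beta'$ would be a solution of lower degree. By Lemma \ref{spline}, for every $\varepsilon>0$ there is a totally radiating $b=\beta(\nabla)\varphi\in H^1$ of type $j$, supported in $|x|\le\varepsilon$. Put $h=(R_0-2\varepsilon)/c_*$, take any temporal function $g$, and define
\[
f_1=\big(2\cos(h\sqrt P)+\partial_1\big)b,\quad g_1(t)=g(t)+g(t-h),\qquad f_2=f_1+b,\quad g_2=g .
\]
Both $f_i$ are supported in $B_{R_0}$ by Lemma \ref{slow}, and both are totally radiating by Lemma \ref{order}. They are not proportional. Otherwise $f_1$ would be a real multiple of $b$, and $2\cos(h\sqrt z)+i\xi_1$ would be real on a nonempty open subset of $X_j^\R$. By the proof of (ii), they satisfy no relation \eqref{rel} either.

By Lemma \ref{transfer}, the sources $2\cos(h\sqrt P)b\;g(t-h)$ and $b\,[g(t)+g(t-2h)]$ have the same field for $|x|>R_0$. In that region $U_1-U_2$ is therefore the field of
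\[
b\,g(t-2h)+\partial_1b\;g(t-h).
\]
By Lemma \ref{slow}, it vanishes on $\partial B_R$ for
\[
t<t_g+h+(R-\varepsilon)/c_*=t_{g_1}+(R+R_0-3\varepsilon)/c_* .
\]
Since $\varepsilon$ is arbitrary, \eqref{Tb} is optimal. Lastly, the data of the source $b\,g$ do not depend on the values of $g$ after time $T-(R-\varepsilon)/c_*$. \hfill$\Box$

\begin{remark}
Let $n$ be odd, let $g_1,g_2$ be supported in $[0,T_0]$, and let $c_{\min}$ be the smallest phase speed. If $T\ge T_0+(R+R_0)/c_{\min}$, which is $T_s$ in the setting of \cite{BHKY}, then (i) and (ii) hold with data on any nonempty open $\Gamma$. Indeed, the Radon inversion formula in odd dimensions shows that $U_1$ and $U_2$ vanish near $\partial B_R$ for $t\ge T$. The temporal Fourier transform of $U_1-U_2$ is then analytic on the sphere and zero on $\Gamma$, hence zero on the whole sphere. This continuation argument is the one used in \cite{BHKY,HK}.
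\end{remark}

\section{Appendix}\label{S5}

A cubic medium in $\R^3$ has the Christoffel matrix
\[
A(\xi)=\kappa_0|\xi|^2I+\kappa_1\xi\xi^\top+\kappa_2\operatorname{diag}(\xi_i^2).
\]
In Voigt notation, $\kappa_0=C_{44}$, $\kappa_1=C_{12}+C_{44}$ and $\kappa_2=C_{11}-C_{12}-2C_{44}$. The medium is isotropic when $\kappa_2=0$.

\begin{lemma}\label{cubic}
If $\kappa_1\kappa_2(3\kappa_1+\kappa_2)\ne0$, then $\det(zI-A(\xi))$ is irreducible.
\end{lemma}
\begin{proof}
With $w=z-\kappa_0|\xi|^2$, the determinant equals
\[
w^3-(\kappa_1+\kappa_2)|\xi|^2w^2+\kappa_2(2\kappa_1+\kappa_2)\sum_{i<k}\xi_i^2\xi_k^2\,w-\kappa_2^2(3\kappa_1+\kappa_2)\xi_1^2\xi_2^2\xi_3^2 .
\]
If it is reducible, some quadratic form is a root $w$. This form divides the last term, so it is $c\,\xi_i\xi_k$ with $c\ne0$. The set of roots is invariant under permutations and sign changes of the coordinates. If $i\ne k$, there would be six roots. If $i=k$, the roots are $c\xi_1^2,c\xi_2^2,c\xi_3^2$. Then $c=\kappa_1+\kappa_2$ and $c^2=\kappa_2(2\kappa_1+\kappa_2)$, which gives $\kappa_1=0$.
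\end{proof}

\begin{lemma}\label{spline}
Let $\varphi$ be a convolution power of the indicator function of a cube. Let $\beta$ be a homogeneous polynomial vector that is not of the form $A\beta'$ with polynomial $\beta'$. Then $\beta(\nabla)\varphi$ is totally radiating.
\end{lemma}
\begin{proof}
Suppose $\beta\hat\varphi=(A-\omega^2)\hat h$ with $\omega\in\C$ and $h\in\E$. If $\omega=0$, the lowest Taylor terms give $\beta=A\beta'$, because $\hat\varphi(0)\ne0$.

Let $\omega\neq0$. By homogeneity there is a piece $\Sigma'$ of smooth real hypersurface on which $(1,\eta)$ belongs to some $X_j^\R$ and $\Pi(1,\eta)\beta(\eta)\ne0$. Put $\xi=\omega\eta$ and apply $\Pi(1,\eta)$ to the identity. This gives $\hat\varphi(\omega\eta)=0$ on $\Sigma'$. The real zeros of $\hat\varphi(\omega\,\cdot)$ lie in countably many hyperplanes, so $\Sigma'$ contains an open piece of one of them. The polynomial $\det(I-A(\eta))$ then vanishes on this whole hyperplane, which is impossible for large $|\eta|$.
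\end{proof}

\begin{lemma}\label{generic}
The totally radiating fields form a dense $G_\delta$ subset of $L^2(B_r)^n$.
\end{lemma}
\begin{proof}
Suppose $f=(P-z)h$ with $h\in\E$. By analyticity, $h$ vanishes in the unbounded component of $\R^n\setminus\supp f$.

Finite sums $\sum e_k1_{Q_k}$, with vectors $e_k\ne0$ and disjoint closed cubes $Q_k\subset B_r$, are dense. For such an $f$, the field $h$ would be supported in the cubes. Each summand would then lie in $(P-z)\E$, contrary to Lemma \ref{spline}. So these sums are totally radiating.

It remains to show that the set $F_k$ of all $f=(P-z)h\in L^2(B_r)^n$ with $|z|\le k$ and $h\in\E$ is closed. Here $\supp h\subset\overline{B_r}$, and ellipticity gives $\|h\|_{H^2}\le M_k(\|f\|_{L^2}+\|h\|_{L^2})$. By compactness and the injectivity of $P-z$ on $\E$, the last term can be dropped after enlarging $M_k$. Closedness follows by passing to a subsequence along which $z$ converges and $h$ converges weakly.
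\end{proof}

\end{document}
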